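\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\I{\mathcal{I}}
\def\W{\mathcal{W}}
\def\an{\mathsf{a}}
\def\ch{\mathrm{ch}}
\def\Hom{\mathrm{Hom}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Generalised Symmetries and Ultraviolet Completions\\ of Wess--Zumino--Witten Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The topological portal between QCD and a dark two-sphere is a Wess--Zumino--Witten (WZW) term that encodes a 2-group symmetry. I extend this result to every 4d sigma model on $G/H$, with $G$ compact and semisimple and $H$ any closed subgroup. Up to discrete theta angles of $H$, a WZW term is the same thing as an anomaly and a Postnikov class that obey one matching condition. The term has a renormalisable Higgs--Yukawa completion if and only if its Postnikov class is divisible by certain Dynkin indices. For unitary and symplectic flavour groups, a completion therefore always exists. The rank of the Postnikov class bounds the number of $U(1)$ gauge fields from below, and some multiple of every term attains the bound.
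\end{abstract}

\section{Introduction}

Generalised global symmetries~\cite{GKSW} restrict the microscopic theories that can flow to a given effective theory. The review~\cite{Review} develops one instance in detail, the topological portal of~\cite{DGS}. This is the WZW term on $SU(N)\times S^2$ with curvature
\begin{equation}\label{eq:portal}
 n\,\omega_3\wedge \mathrm{Vol}_{S^2},\qquad
 \omega_3=\frac{1}{24\pi^2}\mathrm{Tr}\,(U^{-1}dU)^3 .
\end{equation}
Davighi and Lohitsiri~\cite{DL} showed that $n$ is the Postnikov class of a 2-group symmetry~\cite{CDI}. They deduced that no symmetry-preserving completion has a semisimple gauge group, and they built a completion with one $U(1)$ gauge field, also for $S^2$ replaced by $\mathbb{CP}^m$. That completion has since been embedded in the Standard Model~\cite{DGSS}.

This paper has two aims: (i) to find the symmetry data carried by an arbitrary WZW term on an arbitrary coset of a compact semisimple group, and (ii) to decide which of these terms come from a weakly coupled renormalisable theory. Theorem~\ref{thm:class} settles (i), including level quantisation and all finite-order terms. Theorem~\ref{thm:UV} settles (ii) with a necessary and sufficient condition and an explicit construction. Theorem~\ref{thm:rank} sharpens the no-go theorem of~\cite{DL} to a lower bound on the number of abelian gauge fields, and gives a converse up to a multiple of the level.

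Several earlier results are close to these. Over the real numbers, WZW terms are classes in $H^5(G/H)$~\cite{DW,DHoker}, a group computed by Cartan's theorem~\cite{Cartan}. It was noted in~\cite{GNY} that some of them match no triangle anomaly. The refinement by spin bordism has been worked out for QCD-like cosets~\cite{Freed,LOT,Saito}. Yonekura~\cite{Yonekura} constructed a WZW term from any anomaly of $G$ that vanishes on $H$, and identified the theta angles of $H$ as the ambiguity. His terms are those with zero Postnikov class below, and I use his description of a WZW term throughout. Related links between anomalies and families of vacua appear in~\cite{Debray,ME}. The constraints that a 2-group places on cosets when the photon stays massless are studied in~\cite{ACL}. To my knowledge, neither the general integral classification nor the criterion for a completion has been given before.

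In \S\ref{sec:setup} I state the physical input and compute the anomaly groups that are needed. The classification is in \S\ref{sec:class} and the completions are in \S\ref{sec:UV}, each followed by examples.

\section{Topological Terms as Invertible Phases}\label{sec:setup}

Passing to the universal cover, we take $G=G_1\times\dots\times G_s$ to be compact, connected and simply connected, with simple factors $G_i$. The closed subgroup $H$ may be disconnected. We write $X=G/H$, and spacetime is a spin manifold.

Let $\I^*$ be the Anderson dual of spin bordism. It is a cohomology theory with exact sequences
\begin{equation}\label{eq:UCT}
0\to \mathrm{Ext}(\Omega^{\rm Spin}_{n-1}(Z),\Z)\to \I^n(Z)\to \Hom(\Omega_n^{\rm Spin}(Z),\Z)\to 0 .
\end{equation}
On a point, $\I^0=\Z$, while $\I^n=0$ for $n<0$ and for $n=1,5,6$. There is a natural map $H^n(Z;\Z)\to\I^n(Z)$, which I leave implicit. I take two standard statements as the physical input.
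\begin{enumerate}
\item Deformation classes of topological terms on $X$ form the group $\W(X):=\I^5(X)$, and anomalies of a compact group $L$ form the group $\I^6(BL)$~\cite{FH,LOT,Yonekura}. A trivialisation of an anomaly is a consistent rule that turns the partition function into a number. Two trivialisations differ by a class in $\I^5$.
\item Left-handed Weyl fermions in a representation $V$ of $L$ have an anomaly $\an(V)\in\I^6(BL)$ with polynomial $\ch_3(V)-p_1\ch_1(V)/24$. It is additive, natural in $L$, and odd under $V\to V^*$. An invariant non-degenerate mass trivialises it, the trivialisation being the fermion path integral at large mass~\cite{WY}.
\end{enumerate}
I call every element of $\W(X)$ a WZW term. Continuous theta angles are deformations and are not counted.

For a compact Lie group $K$, define
\begin{equation}
\widehat K=\Hom(K,U(1))\cong H^2(BK;\Z),\qquad \Theta(K)=\I^5(BK).
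\end{equation}
I write $\widehat K$ additively, and $L_\chi$ is the one-dimensional representation with character $\chi$. The rational cohomology of $BK$ is even. By \eqref{eq:UCT}, $\Theta(K)$ is therefore the finite group dual to the torsion of $\Omega_4^{\rm Spin}(BK)$. Its elements are the discrete theta angles of $K$.

The group $H^4(BG;\Z)$ is free on generators $\lambda_i$, one for each simple factor. For a representation $R$ we have $\ch_2(R)=\sum_i \ell_i(R)\lambda_i$, where $\ell_i$ is the Dynkin index, equal to $1$ for the fundamental of $SU(N)$. Let $d_i$ be the greatest common divisor of the indices of all representations of $G_i$. Its values are~\cite{LS}
\begin{equation}\label{eq:dynkin}
\begin{array}{c|ccccc}
G_i & SU(N),\ Sp(N) & \mathrm{Spin}(N\geq7),\ G_2 & F_4,\ E_6 & E_7 & E_8\\ \hline
d_i & 1&2&6&12&60
\end{array}
\end{equation}

\begin{lemma}\label{lem:anom}
\textup{(a)} The group $\I^6(BG)$ has one summand $\Z$ for each factor $SU(N\geq 3)$, one summand $\Z_2$ for each factor $Sp(N\geq1)$, and no others. It is generated by the anomalies of the fundamental representations.

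\textup{(b)} For any compact Lie group $K$ we have $\I^5(BG\times BK)=\Theta(K)$ and, naturally in $K$,
\begin{equation}\label{eq:split}
\I^6(BG\times BK)=\I^6(BG)\oplus\big(H^4(BG;\Z)\otimes\widehat K\big)\oplus\I^6(BK).
\end{equation}

\textup{(c)} If $R$ and $W$ are representations of $G$ and $K$, the middle component of $\an(R\otimes W)$ is $\ch_2(R)\otimes\det W$.
\end{lemma}

\begin{proof}
(a) The space $BG$ is 3-connected, and so is the cofibre of the unit map from the sphere spectrum to $M\mathrm{Spin}$. With the Freudenthal theorem, this gives $\widetilde\Omega^{\rm Spin}_k(BG)\cong\pi_{k-1}(G)$ for $k\leq6$. The group $\pi_4(G)$ has one $\Z_2$ for each symplectic factor, detected by the mod 2 index of the fundamental~\cite{Witten}. The free part of $\pi_5(G)$ has one $\Z$ for each $SU(N\geq3)$. By Bott periodicity, the fundamental has Dirac index $\pm1$ on the corresponding bundle over $S^6$. Now apply \eqref{eq:UCT}. It also gives $\I^5(BG)=0$, because $\pi_3(G)$ is free and $\pi_4(G)$ is finite.

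(b) Stably, $BG\times BK$ splits into $BG$, $BK$ and $Z=BG\wedge BK$. The space $Z$ is 4-connected and $\I^1(\mathrm{pt})=0$. The Atiyah--Hirzebruch spectral sequence then gives $\widetilde\I^n(Z)=\widetilde H^n(Z;\Z)$ for $n=5,6$. Now $H^4(BG;\Z)$ is free and $H^5(BG;\Z)=H^1(BK;\Z)=0$. The K\"unneth formula yields $\widetilde H^5(Z;\Z)=0$ and $\widetilde H^6(Z;\Z)=H^4(BG;\Z)\otimes\widehat K$.

(c) By naturality it suffices to take $K=U(\dim W)$. The middle summand is then torsion-free, so the component can be read from the term $\ch_2(R)\,\ch_1(W)$ of the anomaly polynomial.
\end{proof}

\section{Higher-group symmetries of coset models}\label{sec:class}

Since $G$ is 2-connected, the map $p:X\to BH$ that classifies the bundle $G\to G/H$ gives $H^2(X;\Z)\cong\widehat H$. Each character $\chi$ of $H$ thus defines a closed 2-form $\Omega_\chi$, the curvature of a composite gauge field. These forms are the currents of the winding 1-form symmetry.

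\subsection{How to find them?}

\begin{theorem}\label{thm:class}
There is an exact sequence
\begin{equation}\label{eq:main}
0\to\Theta(H)\xrightarrow{\,p^*\,}\W(G/H)\xrightarrow{\ \partial\ }\I^6(BG)\oplus\big(H^4(BG;\Z)\otimes\widehat H\big)\xrightarrow{\ \rho\ }\I^6(BH),
\end{equation}
where, for $\alpha\in\I^6(BG)$ and $\kappa=\sum_i\lambda_i\otimes\kappa_i$,
\begin{equation}\label{eq:rho}
\rho(\alpha,\kappa)=\alpha|_H+\sum_i\lambda_i|_H\cup c_1(\kappa_i).
\end{equation}
\end{theorem}

Every WZW term therefore defines a pair $(\alpha,\kappa)$ with $\rho(\alpha,\kappa)=0$. Every such pair occurs, and it fixes the term up to a discrete theta angle of $H$.

\begin{proof}
Embed $H$ in $G\times H$ in two ways. The `gauged' embedding is $g(h)=(1,h)$, and the `unbroken' embedding is $u(h)=(h,h)$. The group $g(H)$ acts freely on $(G\times H)/u(H)\cong G$ with quotient $X$. Hence
\begin{equation}\label{eq:square}
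\begin{array}{ccc}
X&\xrightarrow{\ p\ }&BH\\
{\scriptstyle p}\big\downarrow&&\big\downarrow{\scriptstyle u}\\
BH&\xrightarrow{\ g\ }&B:=BG\times BH
\end{array}
\end{equation}
is a homotopy pullback square. The homotopy fibres of $g$ and $u$ are both $G$.

Let $P$ be the homotopy pushout of the two maps $p$. Over each point of $B$ it is the pushout of the two projections $G\leftarrow G\times G\to G$. The homotopy fibre of $P\to B$ is therefore the join $G*G\simeq\Sigma(G\wedge G)$, which is 6-connected. Up to homotopy, $B$ is thus obtained from $P$ by attaching cells of dimension at least 8. By \eqref{eq:UCT}, $\I^n(B,P)=0$ for $n\leq7$, so $\I^n(B)\cong\I^n(P)$ for $n\leq6$.

The Mayer--Vietoris sequence of $P$ now reads
\begin{equation}
\I^5(B)\to\Theta(H)^{2}\to\W(X)\xrightarrow{\ \partial\ }\I^6(B)\xrightarrow{(g^*,u^*)}\I^6(BH)^{2}.
\end{equation}
By Lemma~\ref{lem:anom}(b), the first map is the diagonal inclusion of $\Theta(H)$. Hence $p^*$ is injective and its image is $\ker\partial$. The kernel of $g^*$ consists of the first two summands of \eqref{eq:split}, and on them $u^*$ is the map \eqref{eq:rho}.
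\end{proof}

We will use the usual description of a Mayer--Vietoris coboundary. Suppose $A\in\I^6(B)$ is given with trivialisations $\tau_g$ of $g^*A$ and $\tau_u$ of $u^*A$. On $X$ these trivialise the same class, and their difference obeys
\begin{equation}\label{eq:MV}
\omega=\tau_u-\tau_g\in\W(X),\qquad \partial\omega=A .
\end{equation}
This fixes the sign of $\partial$. By Theorem~\ref{thm:class}, every WZW term has this form.

\subsection{What do they mean?}

Take $A=(\alpha,\kappa)$. This class is canonically trivial when the $G$ bundle is trivial, and we choose that trivialisation for $\tau_g$. A background $G$ bundle together with a Goldstone field is the same as an $H$ bundle. So $\tau_u$ is the WZW term coupled to a background field $F$, and its curvature 5-form satisfies
\begin{equation}\label{eq:descent}
d\widetilde\omega=\mathcal P_\alpha(F)+\sum_i\lambda_i(F)\wedge\Omega_{\kappa_i}.
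\end{equation}
Here $\mathcal P_\alpha$ is the polynomial of $\alpha$, and the $\Omega$'s are now covariantised.

The first term is a c-number anomaly. The second is operator-valued, and it is removed by the mechanism of~\cite{CDI,DL}. Choose a basis $\chi_a$ of $\widehat H$ modulo torsion and write $\kappa_i=\sum_a n_{ia}\chi_a$. Couple a 2-form background to each $\Omega_{\chi_a}$, and let its field strength $C_a$ obey
\begin{equation}\label{eq:bianchi}
dC_a=\sum_i n_{ia}\lambda_i(F).
\end{equation}
Then $d(\widetilde\omega-\sum_aC_a\wedge\Omega_{\chi_a})=\mathcal P_\alpha(F)$, which does not involve the Goldstones. Equation \eqref{eq:bianchi} is the Bianchi identity of a 2-group with Postnikov class $n_{ia}$.

Accordingly, I call $\alpha$ the anomaly and $\kappa$ the Postnikov class of the term. I keep the name for the finite-order part of $\kappa$, which has no current. The class $\alpha$ is defined before the 2-form backgrounds are turned on, so counterterms built from them play no role.

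\paragraph{Example: all topological portals.}
Let $X=SU(N)\times G_D/H_D$, with $G=SU(N)_L\times SU(N)_R\times G_D$. Then $\widehat H=\widehat H_D$, and Lemma~\ref{lem:anom}(b) gives $\Theta(H)=\Theta(H_D)$. The same lemma splits the condition $\rho=0$ into three parts: $\alpha_L+\alpha_R=0$, $\kappa_L+\kappa_R=0$, and the matching condition for the dark coset alone. Hence
\begin{equation}\label{eq:allportals}
\W\big(SU(N)\times G_D/H_D\big)=\W(SU(N))\oplus\W(G_D/H_D)\oplus\widehat H_D .
\end{equation}
The portal with $\kappa_L=-\kappa_R=\chi$ is $\omega_3\cup c_1(\chi)$, up to a sign convention. For $H_D=U(1)$ this recovers \eqref{eq:portal}.

Such portals were noted in~\cite{DGSS} for any dark coset with non-zero $H^2$. Equation \eqref{eq:allportals} shows that there are no other mixed terms, even of finite order. When $\chi$ has finite order there is no local vertex, but a baryon acquires a phase on circling a dark string. The dark coset $SU(3)/A_4$, for instance, has a $\Z_3$ of portals.

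\paragraph{Example: an anomalous unbroken subgroup.}
Let $G=SU(3)$ and $H=\{\mathrm{diag}(z^a,z^b,z^c)\}\cong U(1)$, with $a+b+c=0$ and $\gcd(a,b)=1$. Here $\Theta(H)=0$ and $\I^6(BH)$ is torsion-free. Put $q=a^2+ab+b^2$, and let $x$ generate $H^2(BH;\Z)$. For $\alpha=k\,\an(\mathbf 3)$ and Postnikov class $n$,
\begin{equation}
\rho(k,n)=\big(\tfrac12 abc\,k+q\,n\big)x^3 .
\end{equation}
The integer $abc$ is even and coprime to $q$. So $\W(X)=\Z$, with generator
\begin{equation}\label{eq:AW}
(k,n)=\big(q,-\tfrac12abc\big).
\end{equation}
If $abc\neq0$, the anomaly does not vanish on $H$, yet the Goldstones match it without massless fermions. The anomaly and the 2-group must then occur together, in a fixed ratio.

This term is not a product of lower classes, since $X$ has no real cohomology in degrees 1 and 3. Nor does it come from a cubic Casimir that vanishes on $H$. It therefore belongs to neither of the two families described in~\cite{DHoker}.

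\section{Ultraviolet completions}\label{sec:UV}

A \emph{Higgs--Yukawa model} for $G/H$ is a gauge theory with compact gauge group $K$ and the following properties.
\begin{enumerate}
\item The scalars and Weyl fermions lie in linear representations of $G\times K$. The masses, the Yukawa couplings and a potential of degree at most four are all invariant.
\item The gauge anomaly vanishes. Any discrete theta angles for $K$ are allowed.
\item The minima of the potential form one orbit of $G\times K$, on which $K$ acts freely with quotient $G/H$. All fermions, and all scalars transverse to the orbit, are massive there.
\end{enumerate}
At weak coupling such a model flows to the sigma model on $G/H$. I call it a \emph{completion} of the WZW term that it generates. Asymptotic freedom is not required.

\subsection{How to match them?}

Since $K$ acts freely, the stabiliser of a vacuum is the graph $H_f=\{(h,f(h))\}$ of a homomorphism $f:H\to K$.

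\begin{lemma}\label{lem:match}
A Higgs--Yukawa model with fermion representation $V=\bigoplus_jR_j\otimes W_j$ generates a term $\omega$ with $\partial\omega=(1\times f)^*\an(V)$. Explicitly,
\begin{equation}\label{eq:match}
\alpha=\an(V|_G),\qquad \kappa_i=\sum_j\ell_i(R_j)\,f^*\!\det W_j .
\end{equation}
\end{lemma}

\begin{proof}
The anomaly $\an(V)\in\I^6(BG\times BK)$ has two trivialisations. The first, $\tau_g$ over $BK$, defines the gauge theory and includes the choice of discrete theta angles. The second, $\tau_u$ over $BH_f$, comes from the fermion mass matrix in the vacuum.

At low energies the massive bosons are tied to the Goldstones. The corrections to this are derivative terms, which do not change the deformation class. What remains is the heavy-fermion path integral $\tau_u$, converted to a number by $\tau_g$. So $\omega=\tau_u-\tau_g$ on the homotopy pullback $K\backslash(G\times K)/H_f=X$.

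The homomorphism $1\times f$ maps the square \eqref{eq:square} to this pullback square, and it is the identity on $X$. Pull back the anomaly and both trivialisations, and apply \eqref{eq:MV}. Lemma~\ref{lem:anom}(c) then gives \eqref{eq:match}.
\end{proof}

\subsection{How to build them?}

We first check that renormalisability places no restriction on the vacuum manifold.

\begin{lemma}\label{lem:pot}
Let a compact Lie group $L$ act orthogonally on a real vector space $E$, and let $v\in E$. There is a representation $E'\supset E$ with an invariant potential of degree at most four, with two properties. Its minima form one orbit that projects isomorphically onto $L\cdot v$, and its Hessian is non-degenerate transverse to that orbit.
\end{lemma}

\begin{proof}
Invariant polynomials separate the orbits of a compact group, so $O=L\cdot v$ is a real algebraic set. Such a set has non-singular points~\cite[\S3.3]{BCR}, and by homogeneity every point of $O$ is non-singular. The differentials of the polynomials that vanish on $O$ therefore span the conormal space at each point.

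Choose $D$ so that the ideal of $O$ is generated in degrees at most $D$. Let $P_a$ be a basis of its elements of degree at most $D$, orthonormal for an invariant inner product. Put $E'=\bigoplus_{k=1}^DE^{\otimes k}$, with components $\phi_k$. Writing the coefficients of $P_a$ as symmetric tensors defines, equivariantly, affine functions $\widetilde P_a$ on $E'$ such that $\widetilde P_a(y,y^{\otimes2},\dots,y^{\otimes D})=P_a(y)$. Take the potential
\begin{equation}
\mathcal V(\phi)=\sum_{k=2}^D\big|\phi_k-\phi_1\otimes\phi_{k-1}\big|^2+\sum_a\widetilde P_a(\phi)^2 .
\end{equation}
It is invariant and has degree at most four. It vanishes exactly when $\phi_k=\phi_1^{\otimes k}$ and $\phi_1\in O$. The differentials of the functions being squared span the conormal space of this set, so the transverse Hessian is positive.
\end{proof}

Every closed subgroup of a compact Lie group is the exact stabiliser of a vector in some representation~\cite[Ch.~0, \S5]{Bredon}. This gives a general recipe.

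\begin{lemma}\label{lem:recipe}
Let $f:H\to K$ be a homomorphism. Let $V$ be a virtual representation of $G\times K$ with $V|_{H_f}=0$ and $\an(V|_K)=0$. Then some Higgs--Yukawa model with these $K$ and $f$ has fermion anomaly $\an(V)$.
\end{lemma}

\begin{proof}
Write $V=V_+-V_-$, and take left-handed fermions in $V_+\oplus V_-^*$. Since $V|_{H_f}=0$, there is an $H_f$-equivariant isomorphism $M:V_+\to V_-$. Choose a vector $v_0$ with stabiliser exactly $H_f$, and apply Lemma~\ref{lem:pot} to $v=(v_0,M)$. The scalars then include a field in $\Hom(V_+,V_-)$ that is invertible on the whole vacuum orbit. Its Yukawa coupling gives every fermion a mass.
\end{proof}

\begin{theorem}\label{thm:UV}
A term $\omega\in\W(G/H)$ with Postnikov class $\kappa$ has a Higgs--Yukawa completion if and only if
\begin{equation}\label{eq:crit}
\kappa_i\in d_i\,\widehat H\qquad\text{for every simple factor } G_i .
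\end{equation}
When this holds, the gauge group can be taken to be $K=H$. In particular, if all factors of $G$ are unitary or symplectic, every WZW term on $G/H$ has a completion.
\end{theorem}

\begin{proof}
Necessity follows from \eqref{eq:match}, because $d_i$ divides every $\ell_i(R_j)$.

For sufficiency, let $\partial\omega=(\alpha,\kappa)$ with $\kappa_i=d_i\chi_i$. By Lemma~\ref{lem:anom}(a), there is a virtual representation $V_0$ of $G$ with $\an(V_0)=\alpha$. By the definition of $d_i$, there is a virtual representation $R_i$ of $G_i$ with index $d_i$. Subtracting singlets, we take all of these to have dimension zero. Define a virtual representation of $G\times H$ by
\begin{equation}
Y=V_0+\sum_iR_i\otimes(L_{\chi_i}-1).
\end{equation}
It restricts to $V_0$ on $G$ and to zero on $g(H)$. Lemma~\ref{lem:anom}(c) then gives $\an(Y)=(\alpha,\kappa,0)$ in the decomposition \eqref{eq:split}.

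These fermions need not admit a mass, since $u^*Y$ may be chiral. However, Theorem~\ref{thm:class} gives
\begin{equation}
\an(u^*Y)=\rho(\alpha,\kappa)=0 .
\end{equation}
So $u^*Y$ is an anomaly-free virtual representation of $H$. Let $Y'$ be a copy of it that is charged only under the gauge factor of $G\times H$, and set $V=Y-Y'$. Then
\begin{equation}
u^*V=0,\qquad \an(V)=(\alpha,\kappa,0).
\end{equation}
Lemma~\ref{lem:recipe} applies with $K=H$ and $f$ the identity. By Lemma~\ref{lem:match}, the resulting model generates a term $\omega'$ with $\partial\omega'=\partial\omega$. By Theorem~\ref{thm:class}, $\omega-\omega'$ lies in $p^*\Theta(H)$. We remove this difference by shifting $\tau_g$, that is, by choosing the discrete theta angles of the gauge group.
\end{proof}

The construction makes the hidden local symmetry of the coset~\cite{BKY} dynamical, and generates the term from heavy fermions as in~\cite{DF}. The matching condition $\rho=0$ is what allows the mass partners $Y'$ to be added without a gauge anomaly.

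\paragraph{Example: terms with no completion.}
Replace $SU(N)$ in \eqref{eq:portal} by any simple, simply connected group $G_0$. As in \eqref{eq:allportals}, there is a portal with $\kappa_L=-\kappa_R=n$ for every integer $n$. It has a completion exactly when $n$ is a multiple of the entry for $G_0$ in \eqref{eq:dynkin}. On $\mathrm{Spin}(7)\times S^2$ the odd levels have none, and on $E_8\times S^2$ the level must be a multiple of 60. Supplying a $U(1)$ gauge field, as~\cite{DL} requires, is therefore not always enough.

\subsection{How many abelian gauge fields?}

Let $r(\omega)$ be the dimension of the span of the $\kappa_i$ in $\widehat H\otimes\Q$. This is the rank of the matrix $n_{ia}$ in \eqref{eq:bianchi}.

\begin{theorem}\label{thm:rank}
The gauge algebra of any Higgs--Yukawa completion of $\omega$ has at least $r(\omega)$ factors of $\mathfrak u(1)$. Conversely, for every $\omega$ there is an integer $m\geq1$ such that $m\omega$ has a completion with $K=U(1)^{r(\omega)}$.
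\end{theorem}

In particular, a non-zero multiple of $\omega$ can be generated with no gauge fields at all if and only if $\kappa$ has finite order.

\begin{proof}
By \eqref{eq:match}, each $\kappa_i$ lies in $f^*\widehat K$. The rank of $\widehat K$ is at most the number of $\mathfrak u(1)$ factors, which proves the bound.

For the converse, choose characters $\chi_1,\dots,\chi_r$ whose rational span is that of the $\kappa_i$. They define a homomorphism $f:H\to K=U(1)^r$. Put $L=G\times K$. Choose $k_i\in H^2(BK;\Q)$ with $f^*k_i=c_1(\kappa_i)$ rationally, and set
\begin{equation}
A=\mathcal P_\alpha+\sum_i\lambda_i\,k_i\in H^6(BL;\Q).
\end{equation}
This class vanishes on $K$ by construction, and on $H_f$ because $\rho(\alpha,\kappa)=0$.

We need two facts about representation rings. First, $R(L)$ is Noetherian, $R(H_f)$ is a finite module over it, and the augmentation ideals of the two rings define the same topology on $R(H_f)$~\cite{Segal}. Second, for any compact Lie group $S$, the Chern character identifies the completion of $R(S)\otimes\Q$ at its augmentation ideal with $\prod_kH^{2k}(BS;\Q)$~\cite{AS}.

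Completion is exact on finite modules over a Noetherian ring. So the kernel of $R(L)\otimes\Q\to R(H_f)\otimes\Q$ is dense in the kernel of the restriction map on cohomology. Approximate $A$ modulo the fourth power of the augmentation ideal, and clear denominators. This gives $V\in R(L)$ and $m\geq1$ with
\begin{equation}
V|_{H_f}=0,\qquad \ch(V)=mA+(\text{terms of degree}\geq8).
\end{equation}
The gauge anomaly of $V$ has zero polynomial and hence finite order. After replacing $V$ and $m$ by a common multiple, it vanishes.

Lemma~\ref{lem:recipe} now gives a model, generating a term $\omega'$. By Lemma~\ref{lem:match}, $\partial(\omega'-m\omega)$ has finite order. Since $\Theta(H)$ is finite, $\omega'-m\omega$ also has finite order, say $m'$. Taking $m'$ copies of the fermions gives a completion of $m'm\,\omega$.
\end{proof}

\paragraph{Example: one $U(1)$ completes every portal.}
For the portal labelled by $\chi\in\widehat H_D$ in \eqref{eq:allportals}, take $K=U(1)$, $f=\chi$ and
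\begin{equation}
V=(\mathbf N_L-\mathbf N_R)\otimes(L_1-1),
\end{equation}
where $L_1$ has unit charge. This vanishes on both $K$ and $H_f$, and \eqref{eq:match} gives $\alpha=0$ and $\kappa_L=-\kappa_R=\chi$. The mass matrix can be built from the $SU(N)$ field alone. The term is then trivial when that field is frozen, so no dark theta angle arises. Every portal, to every dark coset and at every level, thus has a completion with a single $U(1)$.

\paragraph{Example: completing an anomalous unbroken subgroup.}
For $(a,b,c)=(1,1,-2)$, the generator \eqref{eq:AW} is $(k,n)=(3,1)$. Take $K=U(1)$, $f$ the identity, and Weyl fermions in the following representation of $SU(3)\times U(1)$:
\begin{equation}
2\times\mathbf 3_0\ \oplus\ \mathbf 3_{1}\ \oplus\ 3\times\mathbf 1_{-1}.
\end{equation}
The gauge charges are vector-like. Under $H_f$, the charges $+1$ and $-1$ occur four times each, and $+2$ and $-2$ occur twice each. An $H_f$-invariant mass therefore exists, and Lemma~\ref{lem:pot} promotes it to a Yukawa coupling. Equation \eqref{eq:match} gives $(k,n)=(3,1)$, as required.

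\paragraph{Example: the multiple cannot be dropped.}
Embed $\mathrm{Spin}(10)$ in $SU(16)$ by the spinor representation. Then $\widehat H$, $\Theta(H)$ and $\I^6(BH)$ all vanish. So $\W(X)=\Z$, labelled by the cubic anomaly $k$, and $r=0$. I claim that abelian gauge groups realise exactly the levels $k\in12\Z$.

If $K$ is abelian then $f$ is trivial, so the fermion representation $V$ must be self-conjugate under $\mathrm{Spin}(10)$. Define $A_n(V)$ by
\[
\ch_n(V)=A_n(V)\,\ch_n(\mathbf{16})+(\text{products of lower classes}),
\]
so that $k=A_3(V)$. On $\mathrm{Spin}(10)$ the class $\ch_3(\mathbf{16})$ vanishes, while $\ch_5(\mathbf{16})$ is a non-zero multiple of the Pfaffian. Self-conjugacy therefore forces $A_5(V)=0$.

The $A_n$ obey $A_n(V\otimes W)=A_n(V)\dim W+A_n(W)\dim V$, and $R(SU(16))$ is generated by the exterior powers. For these,
\begin{equation}
A_n(\Lambda^l\mathbf{16})=\sum_{j=1}^l(-1)^{j-1}j^{\,n-1}\binom{16}{l-j}.
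\end{equation}
Since $12$ divides $j^4-j^2$, we have $A_3\equiv A_5 \pmod{12}$ for every $V$. Hence $12$ divides $k$.

The value $k=12$ is attained by $\Lambda^2\mathbf{16}$, which restricts to the real representation $\mathbf{120}$. By contrast, the gauge group $K=\mathrm{Spin}(10)$ of Theorem~\ref{thm:UV} realises $k=1$, with fermions in $(\mathbf{16},\mathbf 1)\oplus(\mathbf 1,\overline{\mathbf{16}})$.

\section{Outlook}

For cosets of compact semisimple groups, anomalies, Postnikov classes and discrete theta angles account for all 4d WZW terms. The only obstruction to a Higgs--Yukawa completion is the divisibility condition \eqref{eq:crit}.

The theorems do not cover strongly coupled completions. However, the Postnikov class of any Lagrangian gauge theory with symmetry $G$ is a sum of Dynkin indices times gauge charges, as in \eqref{eq:match}. If this class is matched along the flow, as argued in~\cite{CDI,DL}, then \eqref{eq:crit} is necessary at strong coupling too. On that assumption, such theories generate no WZW term that a weakly coupled model cannot.

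Two questions remain open. The first is whether a non-abelian gauge group with only $r(\omega)$ abelian factors can always complete $\omega$ itself when \eqref{eq:crit} holds. The second concerns groups $G$ with $U(1)$ factors, as in axion models. There \eqref{eq:split} acquires terms of Adler--Bell--Jackiw type, and one expects non-invertible symmetries to enter the classification.

\end{document}
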